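# The minimal surface of a virtual braid: a short proof by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisneros de la Cruz proved that virtual braids correspond to stable classes of braid diagrams on surfaces, and that each stable class has a unique irreducible representative. We give a short two-dimensional proof of uniqueness. The point is that the Gauss diagram of a diagram with fewest crossings survives any one destabilization, so two destabilizing curves never have to be compared. We also include a short proof of the correspondence.

## 1. The theorem

Fix $n\ge1$. Everything is smooth, and diffeomorphisms preserve orientations and labels.

Let $S$ be a compact connected oriented surface with two boundary circles $C_0,C_1$. They carry marked points $a_1,\dots,a_n\in C_0$ and $b_1,\dots,b_n\in C_1$, numbered cyclically against and along the boundary orientation respectively. A *diagram* $D$ on $S$ consists of $n$ properly immersed arcs, called *strands*, the $k$-th running from $a_k$ to $b_{\pi(k)}$ for some permutation $\pi$. The only multiple points are transverse double points with over/under information, called *crossings*.

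The *Gauss diagram* $G(D)$ consists of $\pi$, the $n$ parameter intervals, and one arrow for each crossing. The arrow points from the overpass to the underpass and carries the sign of the crossing. Gauss diagrams are taken up to reparametrization of the intervals.

We call $D$ a *braid diagram* if it has an *ordering*: a linear order on the crossings such that every strand meets its crossings in strictly increasing order. This property depends only on $G(D)$, and it survives the deletion of arrows.

A *move* relates two braid diagrams that agree outside a disc $U\subset\operatorname{int}S$ and whose parts in $U$ are the pictures of the two sides of
$$\sigma_1^{\varepsilon}\sigma_1^{-\varepsilon}=1\quad\text{(two arcs)},\qquad\text{or}\qquad \sigma_1^{\varepsilon}\sigma_2^{\varepsilon}\sigma_1^{\varepsilon}=\sigma_2^{\varepsilon}\sigma_1^{\varepsilon}\sigma_2^{\varepsilon}\quad\text{(three arcs)},$$
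where $\varepsilon=\pm1$. These Reidemeister moves have the following evident property:

> $(*)$ If at least one of the arcs in $U$ is erased, what remains of the move is an isotopy in $U$.

A *class* is an equivalence class of braid diagrams $(S,D)$ under moves and diffeomorphisms. In particular, isotopic diagrams lie in the same class. The *genus* of the class is that of $S$.

Suppose $D$ misses a non-separating simple closed curve $c\subset\operatorname{int}S$. Cut along $c$ and cap with two discs to get a surface $S_c\supset S\setminus c$. If $x$ and $x'$ are the classes of $(S,D)$ and $(S_c,D)$, write $x\to x'$. This *destabilization* lowers the genus by one. Write $x\Rightarrow y$, and call $y$ a *descendant* of $x$, if zero or more destabilizations lead from $x$ to $y$. A class is *irreducible* if it has no destabilization. An *abstract braid* is an equivalence class for the relation generated by $\to$.

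**Theorem A** ([C, Theorem 4.9]). *Every abstract braid contains exactly one irreducible class, and all its classes descend to that one. In particular, its representative of minimal genus is unique up to diffeomorphism and Reidemeister moves.*

Section 2 contains the whole proof. Section 3 checks that our definitions agree with those of [C] and treats the formulation in thickened surfaces. Section 4 proves that abstract braids are the same as virtual braids. No result of [C] is assumed.

### Previous proofs

The proof in [C] adapts Kuperberg's proof for virtual links [Ku]. Both take two destabilizing annuli in $S\times I$ and minimize their intersection. They then eliminate trivial circles, trivial arcs, horizontal circles and vertical arcs by three-dimensional cut and paste. For braid diagrams, one must also translate the resulting isotopies back into braid moves.

Chernov and Sadykov [CS] proved the analogue for virtual Legendrian links by working on the surface, with the covering that appears in Lemma 2 below. Their proof also compares two destabilizing curves, in three steps:

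1. Move the link off both curves, by a deformation of the cover that respects all lifts of the second curve.
2. Apply a second lifting argument to find an isotopy avoiding the second curve.
3. Reduce the intersection of the two curves by surgery.

Manturov [M] and Boden and Rushworth [BR] proved that virtual knot and link diagrams with fewest crossings have minimal genus. They delete crossings by parity projection, which [BR] interprets as lifting to a double cover. These arguments take Kuperberg's theorem as an input.

### What is new

We combine the covering of [CS] with the principle, from [M, BR], that lifting deletes crossings. The new step is Proposition 4: a diagram with fewest crossings specifies, in advance, a common descendant of all destabilizations of its class.

As a result, the proof involves one curve and one lifted sequence of moves. It needs no three-dimensional topology and no analysis of intersections between curves or annuli. Its only inputs are the classification of surfaces, homotopy lifting, and elementary Euclidean and hyperbolic geometry. The braid version of the Manturov–Boden–Rushworth theorem follows at once (Corollary 5).

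## 2. Proof of Theorem A

The first lemma is the standard Carter surface construction [Ca, KK].

**Lemma 1.** *The class of a braid diagram $(S,D)$ has a descendant $K(G)$ that depends only on $G=G(D)$ and contains a diagram with Gauss diagram $G$.*

*Proof.* Let $N$ be a regular neighbourhood of the connected graph $D\cup\partial S$. The pair $(N,D)$ is determined by $G$ up to diffeomorphism: $G$ gives the edges, and the arrow and sign of a crossing give the cyclic order of its four half-edges. Cap all boundary circles of $N$ except $C_0,C_1$ with discs, and let $K(G)$ be the resulting class.

Destabilize $(S,D)$, without changing $D$, for as long as possible. Let $W$ then be a component of $\overline{S\setminus N}$. It has only one boundary circle, since otherwise, $N$ being connected, its boundary circles would be non-separating. It has genus zero, since otherwise it would contain a non-separating curve. So each $W$ is a disc, and we have reached $K(G)$. ∎

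**Lemma 2** (cf. [CS]). *Let $c$ be a non-separating simple closed curve in a closed connected oriented surface $\Sigma$, and let $Z\subset\Sigma\setminus c$ be compact. There is an orientation-preserving covering map*
$$p:\Sigma\setminus c\longrightarrow\Sigma$$
*that is the identity on $Z$.*

*Proof.* Give $\Sigma$ a flat or hyperbolic metric in which $c$ is a geodesic. (In genus $g$, glue opposite sides of a regular $4g$-gon with angle sum $2\pi$, and join the midpoints of two opposite sides. Any non-separating curve is carried to this one by a diffeomorphism.)

In the universal covering plane $P$, the preimage of $c$ is a locally finite family of disjoint lines. Let $Q$ be a component of their complement and $H$ its stabilizer in the deck group, so that $Q/H=\Sigma\setminus c$. The plane $P$ is the disjoint union of $Q$ and one closed half-plane behind each boundary line of $Q$.

Choose $\delta>0$ so that $c$ has an embedded tubular neighbourhood of radius $\delta$ missing $Z$. Choose a diffeomorphism $\varphi:(0,\delta]\to(-\infty,\delta]$ equal to the identity near $\delta$. For each boundary line of $Q$, use coordinates $(u,r)$, where $u$ is the foot of the perpendicular to the line and $r$ is the signed distance, positive towards $Q$. The map $(u,r)\mapsto(u,\varphi(r))$ stretches the collar $0<r\le\delta$ over itself and the half-plane behind it. These maps, together with the identity outside the collars, form an $H$-equivariant diffeomorphism $Q\to P$. Take $p$ to be the composite
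$$\Sigma\setminus c=Q/H\;\cong\;P/H\longrightarrow\Sigma.\qquad ∎$$

**Lemma 3.** *Let $D$ and $E$ be braid diagrams on $S$ related by a sequence of moves, and suppose $D$ misses a non-separating simple closed curve $c$. Then moves and isotopies supported in $S\setminus c$ take $D$ to a braid diagram $E'$ such that $G(E')$ is obtained from $G(E)$ by deleting arrows, possibly none.*

*Proof.* Cap $\partial S$ with two discs, whose union we call $B$. Apply Lemma 2 to $\Sigma=S\cup B$ and $Z=D\cup B$. Since $p$ fixes $B$, the preimage of $\operatorname{int}S$ lies in $(\operatorname{int}S)\setminus c$.

Let $D=D_0,D_1,\dots,D_m=E$ be the sequence of moves. Form $D_j'$ by lifting the $k$-th strand of $D_j$ through $p$, starting at $a_k$, for every $k$. Then $D_0'=D$. A move changes the strands by homotopies fixing their ends, so the $k$-th strand of each $D_j'$ still ends at $b_{\pi(k)}$.

The map $p$ is an orientation-preserving local diffeomorphism, and two parameter values have the same image upstairs only if they do downstairs. So, with the inherited over/under information, $D_j'$ is a diagram on $S$ missing $c$, and $G(D_j')$ is obtained from $G(D_j)$ by deleting arrows. In particular, $D_j'$ is a braid diagram.

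Suppose the move from $D_j$ to $D_{j+1}$ takes place in the disc $U$. Then $p^{-1}(U)$ is a disjoint union of copies of $U$. By homotopy lifting, each arc in $U$ lifts to the same copy before and after the move, and the rest of the lift is unchanged. If all the arcs lift to one copy, then $D_j'$ and $D_{j+1}'$ differ by the same move. Otherwise they differ by an isotopy, by $(*)$. Take $E'=D_m'$. ∎

**Proposition 4.** *Let $E$ have the fewest crossings among the diagrams in a class $x$. Then $x'\Rightarrow K(G(E))$ for every destabilization $x\to x'$.*

*Proof.* Let $x\to x'$ be given by a diagram $(S,D)$ and a curve $c$. Diffeomorphisms carry moves to moves. So, replacing $E$ by a diffeomorphic copy, we may assume that $E$ lies on $S$ and is related to $D$ by moves. Take $E'$ from Lemma 3.

The diagram $(S,E')$ belongs to $x$, so it has at least as many crossings as $E$. Hence no arrow was deleted, and $G(E')=G(E)$. The passage from $D$ to $E'$ avoids $c$, so $(S_c,E')$ belongs to $x'$. Now apply Lemma 1. ∎

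*Proof of Theorem A.* We finish with Newman's induction [N]. We show, by induction on the genus, that each class $x$ has exactly one irreducible descendant $\rho(x)$. This is clear if $x$ is irreducible. Otherwise, the irreducible descendants of $x$ are the classes $\rho(x')$ with $x\to x'$. By Proposition 4, all of these equal $\rho(K(G(E)))$.

It follows that $\rho(x)=\rho(x')$ whenever $x\to x'$, so $\rho$ is constant on each abstract braid. Since $\rho$ fixes irreducible classes, each abstract braid contains exactly one. Every other class in it descends to that one, and so has larger genus. ∎

**Corollary 5.** *If $E$ has the fewest crossings among all diagrams of an abstract braid, then $K(G(E))$ is its class of minimal genus.*

*Proof.* Put $x=K(G(E))$. If $x\to x'$, then Proposition 4 gives $x'\Rightarrow x$. This is impossible because $x'$ has smaller genus. So $x$ is irreducible. ∎

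## 3. The formulations in [C]

### Height functions

In [C], a braid diagram comes with a smooth function $f:S\to[0,1]$ such that $f^{-1}(i)=C_i$ for $i=0,1$. The function has positive derivative along the strands and is used to parametrize them. We check that it carries no extra information.

Such an $f$ gives an ordering of the crossings, with ties broken arbitrarily. Conversely, given an ordering, assign increasing values in $(0,1)$ to the crossings. Near each crossing take $f$ affine and increasing along both branches, and near $\partial S$ use a collar coordinate. Extend $f$ increasingly along the edges, and then over the rest of $S$ with values in $(0,1)$.

The functions allowed for a given diagram form a convex set, so any two are isotopic in the sense of [C]. Thus the "compatibility classes" of [C] are the diffeomorphism classes of our braid diagrams.

The two sides of a Reidemeister move in [C] share a height function. This too is automatic, by the following observation.

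> $(\dagger)$ Two braid diagrams related by a move in $U$ have orderings that differ only in one consecutive block, consisting of the crossings in $U$.

Indeed, regard the crossings as the vertices of a graph whose edges are directed along the strands. An ordering exists exactly when there is no directed cycle. Take a side of the move that has crossings in $U$. They form a directed path $v_1v_2$ or $v_1v_2v_3$. Edges from outside $U$ arrive only at vertices $v_i$ with $i\le2$, and edges leave $U$ only from vertices $v_j$ with $j\ge2$. A directed path leaving $U$ and returning to it would therefore close up to a cycle. So collapsing $U$ to one vertex gives an acyclic graph, the same for both diagrams. Ordering that graph proves $(\dagger)$.

Now construct $f$ as above, treating $U$ as one vertex and using a rescaled horizontal coordinate of the braid picture on it. This gives a common height function. Hence our classes form the set $TAB_n$ of [C], and our abstract braids form the set $AB_n$.

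### Thickened surfaces

The proof in [C] is phrased for disjoint arcs in $S\times I$ up to isotopy, with destabilization along annuli isotopic to some $c\times I$. The height function on $S\times I$ used there may have critical points. Read literally, that definition therefore admits all string links, including those with knotted strands. We do not need to identify this setting with the previous one, because the same proof applies to it.

**Theorem A′.** *Every stable class of string links in thickened surfaces $S\times I$ has a unique irreducible representative, up to isotopy and diffeomorphism of the surface.*

*Proof.* Allow all diagrams and all three Reidemeister moves, with any orientations. By Reidemeister's theorem, two string links in $S\times I$ are isotopic exactly when their diagrams are related by these moves and isotopy of $S$. After an isotopy making a destabilizing annulus vertical, the diagram misses $c$, so destabilization is the relation $\to$. Every Reidemeister move satisfies $(*)$. Section 2 now applies verbatim, with the word "braid" deleted. ∎

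In this setting, Lemma 3 shows that if $x\to x'$ and $x$ contains a braid diagram, then so does $x'$. So Theorem A′ also holds when one admits only string links that have a braid diagram.

## 4. Abstract braids are virtual braids

For completeness, we prove the remaining theorems of [C]. The ideas here are standard. In particular, the reduction to $\sigma_1$ is the one behind the reduced presentation of Kauffman and Lambropoulou [KL].

A virtual braid diagram up to isotopy is a word in $\sigma_i^{\pm1},\tau_i$ $(1\le i<n)$, up to commuting letters whose indices differ by at least two. Let $\equiv$ be the equivalence generated by these commutations and by the virtual and mixed moves
$$\tau_i^2=1,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad \sigma_i^{\varepsilon}\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\sigma_{i+1}^{\varepsilon}.$$
Adding the Reidemeister moves on the $\sigma_i$ gives the virtual braid group $VB_n$. The Gauss diagram of a word ignores the virtual crossings $\tau_i$, and is visibly unchanged by $\equiv$.

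A *braid Gauss diagram* is a Gauss diagram that admits an ordering. Once ordered, it is a permutation together with a word in letters $X_{ij}^{\varepsilon}$, each denoting an arrow of sign $\varepsilon$ from strand $i$ to strand $j$. The *$\Omega$-moves*, applied in any ordering and with $i,j,k$ distinct, are
$$X_{ij}^{\varepsilon}X_{ij}^{-\varepsilon}\leftrightarrow1,\qquad X_{ij}^{\varepsilon}X_{ik}^{\varepsilon}X_{jk}^{\varepsilon}\leftrightarrow X_{jk}^{\varepsilon}X_{ik}^{\varepsilon}X_{ij}^{\varepsilon}.$$
They record the effect of the two Reidemeister moves.

**Theorem B** ([C, Sections 2 and 3]).

1. *$G$ is a bijection from words modulo $\equiv$ to braid Gauss diagrams.*
2. *$G$ identifies both $VB_n$ and the set of abstract braids with the set of braid Gauss diagrams modulo $\Omega$-moves.*

*Proof.* (1) By the Coxeter presentation of the symmetric group, a word in the $\tau_i$ is determined up to $\equiv$ by its permutation.

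Realize an ordered Gauss diagram as follows. For each arrow in turn, bring its two strands to positions $1,2$ by virtual crossings, in the order dictated by its direction and sign, and apply $\sigma_1^{\varepsilon}$. Finally, bring the strands to their endpoints by virtual crossings. Up to $\equiv$, the only choice is the arrangement of the other strands at each crossing. Changing it replaces $\sigma_1^{\varepsilon}$ by $u\sigma_1^{\varepsilon}u^{-1}\equiv\sigma_1^{\varepsilon}$, where $u$ is a word in $\tau_3,\dots,\tau_{n-1}$.

Every word can be put in this form without changing its ordered Gauss diagram, because the mixed moves express $\sigma_i^{\varepsilon}$ as a conjugate of $\sigma_1^{\varepsilon}$ by a word in the $\tau_j$. So the ordered Gauss diagram determines the word up to $\equiv$.

Two orderings of one Gauss diagram differ by exchanges of consecutive arrows with no common strand: move the first arrow of one ordering to the front of the other, and induct. For such an exchange, choose a realization that first brings the four strands to positions $1,\dots,4$. The exchange then reads $\sigma_1^{\varepsilon}\sigma_3^{\varepsilon'}\equiv\sigma_3^{\varepsilon'}\sigma_1^{\varepsilon}$. This proves (1).

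(2) A Reidemeister move of words induces an $\Omega$-move. Conversely, every $\Omega$-move is induced by a Reidemeister move of words: choose a realization that first brings the two or three strands involved to adjacent positions, in the appropriate order. Together with (1), this proves the assertion for $VB_n$.

On surfaces, $G$ is unchanged by diffeomorphisms and destabilizations, and by $(\dagger)$ a move changes it by an $\Omega$-move. So $G$ is well defined on abstract braids.

Each word gives a braid diagram on a surface with the same Gauss diagram: draw the word on an annulus and, at each virtual crossing, lead one strand past the other through a small handle. Hence every braid Gauss diagram is realized on a surface, which gives surjectivity. The same construction realizes every $\Omega$-move by a move on a surface. By Lemma 1, diagrams with equal Gauss diagrams represent the same abstract braid. These two facts give injectivity. ∎

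By Theorems A and B, every virtual braid has a surface representative of minimal genus, unique up to diffeomorphism and Reidemeister moves.
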